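\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{claim}{Claim}
\newenvironment{inproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A short proof of the path-decomposition theorem\\ for 3-edge-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klimo\v{s}ov\'a and Thomass\'e proved that a $3$-edge-connected graph whose number of edges is divisible by $\ell$ can be edge-partitioned into paths of length $\ell$, as soon as its minimum degree is large in terms of $\ell$. We give a short proof which uses no earlier result on path-decompositions. It shows that minimum degree $4000\ell^{10}$ is enough.
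\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite and simple, while multigraphs may have loops and parallel edges. We write $\deg_F v$ for the number of edges incident with a vertex $v$ in a graph or edge set $F$. A {\em trail} is a walk, possibly closed, which repeats no edge. The {\em length} of a trail or a path counts its edges. To {\em decompose} a graph is to partition its edge set.

Bar\'at and Thomassen~\cite{BT} conjectured that high edge-connectivity, together with the obvious divisibility condition, forces a decomposition into copies of any given tree. Botler, Mota, Oshiro and Wakabayashi~\cite{BMOW} settled the case of paths, and Bensmail, Harutyunyan, Le, Merker and Thomass\'e~\cite{BHLMT} the general case. For paths, only the minimum degree has to grow with the length. Bensmail, Harutyunyan, Le and Thomass\'e~\cite{BHLT} showed that edge-connectivity $24$ is then sufficient and that edge-connectivity $2$ is not. Klimo\v{s}ov\'a and Thomass\'e~\cite{KT} closed this gap by replacing $24$ with $3$. We give a new proof of their theorem, in the following explicit form.

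\begin{theorem}\label{thm:main}
Let $\ell$ be a positive integer and let $G$ be a $3$-edge-connected graph of minimum degree at least $4000\ell^{10}$. If $\ell$ divides $|E(G)|$, then $G$ can be decomposed into paths of length $\ell$.
\end{theorem}

The proof in~\cite{KT}, which is the only one we know of, is an induction along small edge-cuts. It passes through hypergraphs whose edges carry lengths and indices, uses entropy compression and the path-graph theorems of~\cite{BHLT}, and needs a minimum degree at least exponential in $\ell$. We keep its idea that highly edge-connected subgraphs, called {\em cores} here, can serve as absorbers. We use none of its other machinery.

Our first step is to forget about paths. We only decide, for each edge, which position it will occupy in its path. If the positions fit together at each vertex, and each of them occurs there many times, then one application of the Local Lemma assembles the edges into paths. From then on, repeated vertices do not matter and the problem is about residues modulo $\ell$. This division of the work comes from Merker's equitable colorings~\cite{Merker} and their use in~\cite{BHLMT}.

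The second step replaces the induction, and it is the main new point. The edges outside the cores form a sparse graph. Because of this, they can be split into trails all at once, in such a way that the whole graph stays connected and at most five trail ends stay attached to each vertex of a core. This is the only place where $3$-edge-connectivity is used, and it enters through the inequality $1/2>1/3$. A spanning tree of the resulting graph then lets us give every core the right residue.

The third step treats a single core. As in~\cite{BHLT,KT}, we delete some trails of length divisible by $\ell$ to correct the parities of the degrees, and finish with an Eulerian trail.

Labelings, which record the positions, are defined in Section~\ref{sec:labelings}. Section~\ref{sec:tools} states everything that we quote, except for the theorems of Euler on tours and of K\H{o}nig on edge-colorings. The first two steps are carried out in Sections~\ref{sec:untangle} and~\ref{sec:detach}, and the third in Sections~\ref{sec:rays} and~\ref{sec:core}. Section~\ref{sec:main} puts them together.

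As Theorem~\ref{thm:main} is obvious for $\ell=1$, we fix $\ell\geq 2$ for the rest of the paper and set
\[ c=8\ell^3 \qquad\text{and}\qquad k=500\ell^6. \]
The bound in Theorem~\ref{thm:main} is then $c\ell k$.

\section{Labelings}\label{sec:labelings}

Every edge consists of two {\em half-edges}, one at each of its ends. A {\em labeling} of a graph gives each half-edge a label in $\ZZ_\ell$ so that the two labels of every edge add up to $1$. In particular, the sum of all labels is the number of edges modulo $\ell$.

A multiset of elements of $\ZZ_\ell$ is {\em balanced} if its nonzero members can be partitioned into pairs with sum $0$. It is {\em good} if, moreover, it contains every nonzero element at least $c$ times. Adding a balanced multiset to a good one gives a good one. We denote by $R$ the multiset formed by $c$ copies of each nonzero element. Since $c$ is even, $R$ is good, and in particular its sum is $0$. A labeling is {\em good} if the labels at every vertex form a good multiset.

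We construct labelings in two ways.

\begin{observation}\label{obs:trail}
The edges of a trail of length $L\geq 1$ can be labeled so that its first half-edge has label $L$, its last half-edge has label $0$, and each time the trail passes through a vertex, the two half-edges it uses there have labels with sum $0$.
\end{observation}

\begin{proof}
Label the $i$-th edge by $L-i+1$ at its beginning and by $i-L$ at its end.
\end{proof}

\begin{observation}\label{obs:sums}
Let $G$ be a connected graph and let $p:V(G)\to\ZZ_\ell$ satisfy $\sum_v p(v)=|E(G)|$ in $\ZZ_\ell$. Then $G$ has a labeling in which the labels at each vertex $v$ add up to $p(v)$.
\end{observation}

\begin{proof}
Take a rooted spanning tree and label the other edges arbitrarily. Going from the leaves towards the root, label the edge between $v$ and its parent so that the sum at $v$ is $p(v)$. The sum at the root is then correct too, because all the labels add up to $|E(G)|$.
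\end{proof}

\section{Tools}\label{sec:tools}

To {\em move} an edge $xu$ {\em from $u$ to $w$} is to replace its end $u$ by $w$. We regard the result as the same edge.

\begin{observation}\label{obs:move}
Let $u$ and $w$ be distinct vertices of a connected multigraph. Out of any two edges incident with $u$, one can be moved from $u$ to $w$ so that the multigraph stays connected.
\end{observation}

\begin{proof}
A path from $u$ to $w$ misses one of the two edges, say $xu$. After this edge is moved, $x$ is still connected to $u$ through $w$.
\end{proof}

We quote two classical theorems.

\begin{theorem}[Nash-Williams~\cite{NW61}, Tutte~\cite{Tutte}]\label{thm:trees}
Every $2t$-edge-connected graph has $t$ edge-disjoint spanning trees.
\end{theorem}

\begin{theorem}[Rado~\cite{Rado}]\label{thm:rado}
Let $E_1,\ldots,E_n$ be sets of elements of a matroid. If $\bigcup_{i\in I}E_i$ has rank at least $|I|$ for every $I\subseteq\{1,\ldots,n\}$, then there are distinct elements $e_1\in E_1,\ldots,e_n\in E_n$ which form an independent set.
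\end{theorem}

Call a set of edges of a connected graph {\em removable} if its deletion leaves the graph connected. The removable sets are the independent sets of the cographic matroid.

\begin{corollary}\label{cor:rado}
For each vertex $v$ of a connected graph, let $E_v$ be a set of edges and let $f(v)$ be a real number. Suppose that for every nonempty set $X$ of vertices, $\bigcup_{v\in X}E_v$ contains a removable set of size at least $\sum_{v\in X}f(v)$. Then there are pairwise disjoint sets $F_v\subseteq E_v$ with $|F_v|>f(v)-1$ whose union is removable.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:rado} to the family containing $\max(0,\lfloor f(v)\rfloor)$ copies of each $E_v$.
\end{proof}

A first consequence is the existence of spanning trees with small degrees. Statements of this kind are well known, see~\cite{CS,Hasanvand,Thomassen13}.

\begin{lemma}\label{lem:sparse-tree}
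The union of $t$ edge-disjoint spanning trees of a graph $H$ contains a spanning tree $T$ with $\deg_T v\leq \frac1t\deg_H v+t+1$ for every vertex $v$.
\end{lemma}

\begin{proof}
We work in the union of the trees. Orient each tree away from a root, let $E_v$ be the set of edges leaving $v$, and let $f(v)=(1-1/t)|E_v|$. Out of any $m$ edges, at least $(1-1/t)m$ lie outside one particular tree, and these form a removable set. Hence Corollary~\ref{cor:rado} applies. After deleting the sets $F_v$, we have a connected graph in which at most $t$ edges enter $v$ and at most $|E_v|/t+1$ edges leave $v$. Let $T$ be any of its spanning trees.
\end{proof}

Our last tool is the lopsided Local Lemma of Erd\H{o}s and Spencer~\cite{ES}. The form below is its general version (see~\cite{LS}) with the weights $x(A)=2\Pr(A)$.

\begin{lemma}[Lopsided Local Lemma]\label{LLL}
Let $\mathcal A$ be a finite family of events. Suppose that for each $A\in\mathcal A$ there is a subfamily $\Gamma(A)\subseteq\mathcal A$ containing $A$ such that
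\begin{enumerate}[label=(\roman*)]
\item\label{it:neg} $\Pr(A\cap N)\leq\Pr(A)\Pr(N)$ whenever $N$ is an intersection of complements of events in $\mathcal A\setminus\Gamma(A)$, and
\item\label{it:sum} $\sum_{B\in\Gamma(A)}\Pr(B)\leq 1/4$.
\end{enumerate}
Then, with positive probability, no event of $\mathcal A$ occurs.
\end{lemma}

\section{Untangling the trails}\label{sec:untangle}

In this section, we reduce Theorem~\ref{thm:main} to finding a good labeling. The next lemma is a counterpart, for paths, of Theorem~7 of~\cite{BHLMT}, which deals with arbitrary trees in bipartite graphs. Matching edges at random around each vertex is an idea used in~\cite{Yuster,BHLT,BHLMT}, where the copies which intersect themselves are dealt with afterwards. The lopsided Local Lemma avoids such copies from the start. Lin and Yang~\cite{LY} use it for the same purpose, also with a switching argument, in their work on sparse random graphs.

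\begin{lemma}\label{lem:untangle}
A graph with a good labeling can be decomposed into paths of length $\ell$.
\end{lemma}

\begin{proof}
At each vertex, sort the half-edges with nonzero labels into {\em classes} according to their labels, and call the classes of $a$ and $-a$ {\em opposite}. The exception is the label $\ell/2$ for even $\ell$, whose half-edges we divide into two opposite classes of equal size. Since the labeling is good, opposite classes have the same size, and this size is at least $c/2=4\ell^3$.

Choose a perfect matching between every two opposite classes, uniformly at random and independently. By linking edges along matched half-edges, we decompose the graph into trails. A trail which reaches a vertex with label $a\neq 0$ leaves it with label $-a$, and so reaches the next vertex with label $a+1$. It stops exactly when it reaches a vertex with label $0$. Hence no trail continues cyclically. Each one starts with label $0$, reaches its successive vertices with labels $1,2,\ldots$, and has length exactly $\ell$.

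A {\em threat} is a walk $W=x_0x_1\ldots x_j$ with $3\leq j\leq\ell$ such that $x_0=x_j$, the vertices $x_1,\ldots,x_j$ are distinct, and for $0<i<j$ the two half-edges $g_i,h_i$ of $W$ at $x_i$ lie in opposite classes. We identify a threat with its reverse. Let $A_W$ be the event that $g_i$ is matched with $h_i$ for all $0<i<j$. Then $\Pr(A_W)=1/n_W$, where $n_W$ is the product of the sizes of the classes of $h_1,\ldots,h_{j-1}$.

If one of our trails repeats a vertex, then its shortest closed segment is a threat $W$ for which $A_W$ occurs. So it suffices to avoid all the events $A_W$. Let $\Gamma(A_W)$ consist of the events $A_{W'}$ such that $W'$ shares an edge with $W$. We check the two conditions of Lemma~\ref{LLL}.

\begin{claim}
Condition~\ref{it:neg} holds.
\end{claim}

\begin{inproof}
Let $N$ be as in~\ref{it:neg} and take an outcome in $A_W\cap N$. For each $0<i<j$, choose a half-edge $h_i'$ in the class of $h_i$, possibly $h_i$ itself, and exchange the partners of $h_i$ and $h_i'$. These exchanges take place at distinct vertices. Every newly matched pair contains a half-edge of $W$, so the new outcome is still in $N$. In this outcome $h_i'$ is the partner of $g_i$, so it determines our choices and the original outcome. Therefore $n_W|A_W\cap N|\leq|N|$.
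\end{inproof}

\begin{claim}
Condition~\ref{it:sum} holds.
\end{claim}

\begin{inproof}
Fix an edge $uv$ and integers $1\leq i\leq j$ with $3\leq j\leq\ell$, and consider the threats $x_0\ldots x_j$ with $x_{i-1}=u$ and $x_i=v$. Grow a random walk from $uv$ by making $i-1$ steps backwards and then $j-i$ steps forwards. In each step, continue along a uniformly random half-edge of the class opposite to that of the current end half-edge, and give up if the latter has label $0$. Each threat $W'$ under consideration is produced with probability exactly $1/n_{W'}=\Pr(A_{W'})$. On the other hand, since the graph is simple, at most one choice in the last step closes the walk. Hence these probabilities add up to at most $1/(4\ell^3)$.

Every threat containing $uv$ can be read so that it goes from $u$ to $v$. There are at most $\ell$ edges $uv$ in $W$ and at most $\ell^2$ pairs $(i,j)$, so the sum in~\ref{it:sum} is at most $1/4$.
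\end{inproof}

By Lemma~\ref{LLL}, for some choice of the matchings all the trails are paths.
\end{proof}

\section{Detaching the graph}\label{sec:detach}

A {\em detachment} of a graph is obtained by replacing each vertex $v$ by one or more {\em copies} and distributing the half-edges at $v$ among them. A graph and its detachments have the same edges and the same labelings. Nash-Williams~\cite{NW85} characterized the graphs which have a connected detachment with prescribed degrees. The next lemma is modeled on his theorem, but we prove it directly.

\begin{lemma}\label{lem:detach}
Let $G$ be a $3$-edge-connected graph and let $D\subseteq E(G)$ be such that every set $X$ of vertices spans at most $k|X|$ edges of $D$. Then $G$ has a connected detachment in which each vertex $v$ has one {\em main copy} and possibly some {\em side copies}, such that
\begin{enumerate}[label=(\alph*)]
\item\label{it:side} every side copy has degree one or two, and its edges belong to $D$,
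\item\label{it:main} the main copy is incident with at most five edges of $D$, and
\item\label{it:big} if $\deg_D v\geq c\ell k$, then the main copy is incident with at most one edge of $D$, and at least $c(\ell-1)$ side copies have degree one.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that, up to a constant error, every vertex can give up slightly more than half of its edges in $D$.

\begin{claim}
There are pairwise disjoint sets $F_v\subseteq D$, $v\in V(G)$, whose union is removable, such that the edges of $F_v$ are incident with $v$ and $|F_v|>\left(\frac12+\frac1{2k}\right)\deg_D v-3$.
\end{claim}

\begin{inproof}
Let $E_v$ be the set of edges of $D$ incident with $v$. Given a nonempty set $X$ of vertices, let $E_X=\bigcup_{v\in X}E_v$, let $s=\sum_{v\in X}\deg_D v$, and let $b$ be the number of edges of $D$ with exactly one end in $X$. Then $|E_X|=(s+b)/2$, and $b\geq s-2k|X|$ by the assumption on $D$.

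At most $|X|$ components of $G-E_X$ meet $X$. Each of the other components is left by at least three edges of $G$. These edges are in $E_X$, so they lead to $X$, and thus there are at most $b/3$ such components. Therefore $G-E_X$ can be made connected by putting back at most $|X|+b/3$ edges. The rest of $E_X$ is removable, and its size is at least
\[
\frac{s+b}{2}-\frac b3-|X|
\;=\;\frac s2+\frac b6-|X|
\;\geq\;\frac s2+\frac b{2k}-|X|
\;\geq\;\Bigl(\frac12+\frac1{2k}\Bigr)s-2|X|.
\]
Now apply Corollary~\ref{cor:rado} with $f(v)=\left(\frac12+\frac1{2k}\right)\deg_D v-2$.
\end{inproof}

Regard the vertices of $G$ as the main copies. For each $v$ and each $e\in F_v$, create a new side copy of $v$ and move $e$ from $v$ to it. The main copies stay connected to each other, because $\bigcup_v F_v$ is removable. Each side copy is a leaf attached to a main copy, because the sets $F_v$ are disjoint. So this detachment is connected.

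Let $\alpha_v$ be the number of side copies of $v$ of degree one, and let $\beta_v$ be the number of edges of $D$ at the main copy of $v$. Then
\begin{equation}\label{eq:surplus}
\alpha_v-\beta_v=2|F_v|-\deg_D v>\frac{\deg_D v}{k}-6.
\end{equation}
As long as some $v$ has $\alpha_v\geq1$ and $\beta_v\geq2$, use Observation~\ref{obs:move} to move an edge of $D$ from its main copy to one of its side copies of degree one, keeping the detachment connected. This decreases both $\alpha_v$ and $\beta_v$ by one and does not change these numbers for other vertices. Hence~\ref{it:side} and~\eqref{eq:surplus} are preserved.

At the end, every $v$ has $\beta_v\leq1$ or $\alpha_v=0$. In the latter case~\eqref{eq:surplus} gives $\beta_v\leq5$, so~\ref{it:main} holds. If $\deg_D v\geq c\ell k$, then~\eqref{eq:surplus} gives $\alpha_v>c\ell-6\geq c(\ell-1)$, and consequently $\beta_v\leq1$. This is~\ref{it:big}.
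\end{proof}

\section{Rays and trail-trees}\label{sec:rays}

This section prepares the trails used inside a core. Its two lemmas correspond to the rainbow structures of~\cite{KT} and to the path-trees of~\cite{BHLT,KT}. They are easier here, as our trails may repeat vertices. A {\em ray at $v$} is a trail of length $2\ell-1$ starting at $v$.

\begin{lemma}\label{lem:rays}
Every graph $H$ of minimum degree at least $8\ell^3$ has a family of edge-disjoint rays which contains $q_v=\lfloor\deg_H v/(4\ell^2)\rfloor$ rays at each vertex $v$.
\end{lemma}

\begin{proof}
Let $m=2\ell^2$. Orient $H$ so that the indegree and the outdegree of each vertex differ by at most one. (Join a new vertex to all vertices of odd degree and follow Eulerian tours.) Both degrees of $v$ then lie between $q_vm$ and $(q_v+1)m$. Divide the edges leaving $v$ into groups of size $m$ and at most one smaller group, and do the same with the edges entering $v$. Each edge joins a leaving group to an entering group, so the groups are the vertices of a bipartite graph of maximum degree at most $m$. By K\H{o}nig's theorem, it has a proper edge-coloring with $m$ colors. In each color, at least $q_v$ edges leave $v$ and at most $q_v+1$ edges enter $v$.

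Since $1+2+\cdots+(2\ell-1)\leq m$, there are disjoint edge sets $L_1,\ldots,L_{2\ell-1}$ such that $L_i$ is a union of $i$ color classes. We build directed trails whose $i$-th edges lie in $L_i$, starting with $q_v$ edges of $L_1$ leaving each $v$. After $i<2\ell-1$ steps, at most $i(q_w+1)$ trails end at a vertex $w$, while at least $(i+1)q_w$ edges of $L_{i+1}$ leave $w$. As $q_w\geq2\ell>i$, all the trails can be extended by distinct edges.
\end{proof}

A {\em trail-tree on} a vertex set $A$ is a family of edge-disjoint trails of length $2\ell$ with both ends in $A$, which becomes a spanning tree on $A$ when each trail is replaced by an edge between its ends. Trail-trees correct parities: {\em every $U\subseteq A$ of even size is the set of vertices of odd degree in the union of some of the trails.} To see this, pair up the vertices of $U$ and take the symmetric difference of the paths of the spanning tree which join the pairs.

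\begin{lemma}\label{lem:trail-tree}
Let $T$ be a spanning tree of a bipartite graph with nonempty parts $A$ and $B$. Suppose that we are given $\deg_T y-1$ rays at each $y\in B$, all edge-disjoint from each other and from $T$. Then the union of $T$ and these rays contains a trail-tree on $A$.
\end{lemma}

\begin{proof}
Each of the given rays $Q$ has odd length, so it ends in $A$. Add to $T$ a new leaf $w_Q$ adjacent to the last vertex of $Q$. Then, for each ray $Q$ in turn, use Observation~\ref{obs:move} to move an edge of $T$ from the first vertex $y$ of $Q$ to $w_Q$. This is possible because $y$ has degree at least two until all its rays are treated.

The graph stays connected and keeps its number of edges, so the result is a tree. In this tree, every vertex of $B$ is a leaf and every $w_Q$ has exactly two neighbors, both in $A$. Deleting $B$ and suppressing the vertices $w_Q$ gives a spanning tree on $A$. Finally, the two neighbors of $w_Q$ are the ends of a trail of length $2\ell$ in the original graph, formed by the edge that was moved to $w_Q$ followed by $Q$. These trails are edge-disjoint.
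\end{proof}

\section{Proof of a key lemma}\label{sec:core}

We now show that a core can absorb a few arbitrary labels at each of its vertices, provided that their total is right.

\begin{lemma}\label{lem:core}
Let $C$ be a $k$-edge-connected graph with at least two vertices. For each vertex $v$, let $S_v$ be a multiset of at most five elements of $\ZZ_\ell$, and suppose that
\begin{equation}\label{eq:total}
|E(C)|+\sum_{v\in V(C)}\sum_{a\in S_v}a=0\quad\text{in }\ZZ_\ell.
\end{equation}
Then $C$ has a labeling such that, for every $v$, the labels at $v$ together with $S_v$ form a good multiset.
\end{lemma}

\begin{proof}
Let $H$ be a spanning bipartite subgraph of $C$ with as many edges as possible, and let $A$ and $B$ be its parts. As observed in~\cite{Thomassen08}, $H$ contains at least half of the edges of every cut of $C$. Otherwise, swapping the two parts on one side of the cut would give more edges. So $H$ is $250\ell^6$-edge-connected.

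Let $t=16\ell^2$. By Theorem~\ref{thm:trees}, $H$ has $3t$ edge-disjoint spanning trees. Applying Lemma~\ref{lem:sparse-tree} to three groups of $t$ of them, we get edge-disjoint spanning trees $T_0,T_1,T_2$. Let $H'$ be obtained from $H$ by deleting their edges. Consider a vertex $v$ and write $n=\deg_H v$. Since $n/t\geq15\ell^4\geq t+2+c\ell$, we have
\[
\deg_{T_i}v+c\ell\;\leq\;\frac nt+t+1+c\ell\;\leq\;\frac{2n}{t}-1\qquad\text{for }i=0,1,2.
\]
In particular, $\deg_{H'}v\geq n-6n/t\geq n/2\geq8\ell^3$. Lemma~\ref{lem:rays} gives edge-disjoint rays in $H'$, and the number of rays at $v$ is at least $\lfloor n/(8\ell^2)\rfloor=\lfloor 2n/t\rfloor\geq\deg_{T_i}v+c\ell$ for each $i$.

By Lemma~\ref{lem:trail-tree}, we can build a trail-tree on $A$ from $T_1$ and rays at vertices of $B$, and a trail-tree on $B$ from $T_2$ and rays at vertices of $A$. At least $c\ell\geq|R|+5$ rays at each vertex remain unused. We now decompose $C$ into trails in three rounds.

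First, for each vertex $v$, let $R_v$ be the multiset obtained from $R$ by adding $-a$ for every nonzero member $a$ of $S_v$. For each member $r$ of $R_v$, take a separate unused ray at $v$ and remove from $C$ its initial segment whose length lies in $\{1,\ldots,\ell-1\}$ and is congruent to $r$. The sum of $R$ is $0$, so by~\eqref{eq:total} the number of remaining edges is divisible by $\ell$.

Second, remove some trails of the trail-tree on $A$ so that at most one vertex of $A$ has odd degree in the remaining graph. This does not change the parities in $B$. Do the same for $B$. All these trails have length $2\ell$.

Third, what remains of $C$ contains $T_0$, so it is connected, and it has at most two vertices of odd degree. By Euler's theorem it is a single trail. Its length is divisible by $\ell$.

Label all these trails by Observation~\ref{obs:trail}. At a vertex $v$, the first half-edges of the trails of the first round carry the labels $R_v$, and the other labels form a balanced multiset. Since $R_v$ together with $S_v$ is good, the labeling is as required.
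\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:untangle}, it is enough to find a good labeling of $G$.

Starting from $G$, as long as some component has an edge-cut with fewer than $k$ edges, delete the edges of this cut. Let $D$ be the set of all deleted edges. The components of $G-D$ with at least two vertices are $k$-edge-connected, and these are our {\em cores}. A vertex $v$ in no core has all its edges in $D$, so $\deg_D v\geq c\ell k$.

Every set $X$ of vertices spans at most $k|X|$ edges of $D$. Indeed, each time we delete a cut containing an edge with both ends in $X$, the number of components meeting $X$ increases, and this happens at most $|X|$ times. Hence $G$ has a connected detachment $G^*$ as in Lemma~\ref{lem:detach}.

Define $p:V(G^*)\to\ZZ_\ell$ as follows. For each vertex $v$ in no core, choose $c(\ell-1)$ side copies of $v$ of degree one, which exist by~\ref{it:big}, and let the values of $p$ on them form the multiset $R$. Let $p$ be zero on all other vertices of $G^*$. The sum of $p$ is $0$ and $\ell$ divides $|E(G^*)|=|E(G)|$. So by Observation~\ref{obs:sums}, $G^*$ has a labeling in which the labels at each vertex $x$ add up to $p(x)$. We view it also as a labeling of $G$. Note that if $x$ has degree at most two and $p(x)=0$, then the labels at $x$ form a balanced multiset.

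If $v$ is in no core, then all its copies have degree at most two by~\ref{it:side} and~\ref{it:big}. The labels at $v$ therefore consist of $R$ and a balanced multiset, so they form a good multiset.

Now let $C$ be a core. For $v\in V(C)$, let $S_v$ be the multiset of labels that the edges of $D$ have at the main copy of $v$. By~\ref{it:main}, it has at most five members. By~\ref{it:side}, the edges of $C$ join main copies. Since $p$ vanishes on main copies, adding up all the labels at the main copies of the vertices of $C$ gives~\eqref{eq:total}. Relabel the edges of $C$ by Lemma~\ref{lem:core}. For each $v\in V(C)$, the labels at its main copy now form a good multiset, and those at each side copy form a balanced one. No label at a vertex outside $C$ has changed.

After doing this for every core, we have a good labeling of $G$.
\end{proof}

\end{document}
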